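\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Es}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}^\infty_{c,+}(I)}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_2}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Equivalent forms of dynamical localization]{A short proof of the equivalent forms of dynamical localization}
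\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germinet and Taarabt showed that five formulations of subexponential dynamical localization are equivalent. We derive their theorem from the identity $P=P^2$ and the Cauchy--Schwarz inequality, without counting or ordering eigenfunctions. The same argument relates dynamical localization to the properties (SULE) and (SUDEC). Counterexamples show that our hypotheses on local traces and on multiplicities are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage from the spatial decay of the eigenprojections $P_E$ of a self-adjoint operator $H$ to the spatial decay of $\e^{-itH}$, uniformly in time. We work on $\mathrm{L}^2(\R^d)$, on $\ell^2(\Z^d)$ and on graphs of moderate growth, with random and quasi-periodic Schr\"odinger operators in mind.

Del Rio, Jitomirskaya, Last and Simon \cite{DRJLS} showed that wave packets may spread even when all eigenfunctions decay exponentially. They introduced semi-uniform localization of the eigenfunctions (SULE), of the eigenprojections (SULP) and of the dynamics (SUDL), and proved that the three agree on the lattice when the spectrum is simple. Building on work of Tcheremchantsev \cite{T}, Germinet and Taarabt treated arbitrary multiplicities. Their main theorem \cite[Theorem~2.1]{GT} states that (SULP), (SUDL) and three kinds of bounds on moments of wave packets all express one property, dynamical localization (DL).

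The difficulty is that (SULP) controls a supremum over the eigenvalues, whereas the dynamics involves a sum. The earlier proofs known to us bridge this gap by counting. In \cite{DRJLS}, and recently in \cite{AOMOP} for power-law decay, one counts the centers of localization in a box. In \cite{GT}, following \cite{T}, one attaches a normalized moment to every eigenprojection and every initial site, counts the moments below a given level, reorders the eigenvalues accordingly, and concludes by interpolation and H\"older's inequality. The summable uniform decay of eigenfunction correlations (SUDEC) of \cite{G,GK} avoids counting, but has a summable factor built into the hypothesis.

We replace this step by one inequality. Let $\chi_x$ be the projection onto the unit cube at $x$, and $a_E(x,u)=\hs{\chi_xP_E\chi_u}$. Since $P_E=P_E^2$,
\begin{equation}\label{idea}
\sum_E a_E(x,u)\le\sum_y\Big(\sum_E a_E(x,y)^2\Big)^{1/2}\Big(\sum_E a_E(y,u)^2\Big)^{1/2}.
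\end{equation}
In each square on the right, one factor is bounded by the supremum over $E$, which decays. The other is summed over $E$, which only costs a local trace. Splitting an operator into two factors and applying the Cauchy--Schwarz inequality in the energy is familiar, for products of resolvents, from Graf's approach to the Anderson model; see \cite{Gr}, \cite[Section~5]{HJS} and \cite[Section~5]{S}. Our observation is that, applied to eigenprojections, it turns a supremum into a sum.

The same inequality gives short proofs of the relations between (DL), (SULE) and (SUDEC) summarized in \cite[Theorem~2.7]{GT}. Our statements depart from those of \cite{GT} in two places, and both changes are forced. First, in the continuum (SULP) implies (SUDL) only under a bound on local traces. Such a bound is used in \cite[Appendix~A]{GT} but not listed as a hypothesis; we use a weaker one, which is also necessary. Second, when (SULE) is deduced from (DL) for eigenvalues of finite multiplicity, the constants depend on the multiplicity. We show that they must.

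Section~\ref{results} contains the statements. The main theorem is proved in full in Section~\ref{sec:dl}, and the results on eigenfunctions in Section~\ref{sec:sule}. Section~\ref{counterex} gives the counterexamples, two of which use a lemma proved in Appendix~A. Appendix~B treats random operators.

\section{Main results}\label{results}

Let $H$ be self-adjoint on $\mathrm{L}^2(\R^d)$ or $\ell^2(\Z^d)$, and let $P_E$ be its spectral projection on $\{E\}$. We write $|x|$ for the maximum norm, $\jap{x}=(1+|x|^2)^{1/2}$, $X$ for the position operator and $\hs{\cdot}$ for the Hilbert--Schmidt norm. For $x\in\Z^d$, $\chi_x$ is the indicator of the unit cube centered at $x$, so that $\sum_x\chi_x=1$. For an open interval $I$, $\Cc$ is the set of nonnegative smooth functions with compact support in $I$.

We fix $\zeta\in(0,1]$; none of the implications below changes it. The moments are
\[
M_u(\sigma,\X,t)=\hs{\e^{\frac\sigma2|X-u|^\zeta}\e^{-itH}\X(H)\chi_u}^2 .
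\]
A function $\tau\ge0$ on $\Z^d$ is \emph{tempered} if $\tau(u)\le C_\eps\e^{\eps|u|^\zeta}$ for every $\eps>0$. The local trace condition is:
\begin{equation}\label{trace}
u\mapsto\hs{\X(H)\chi_u}\ \text{ is tempered for every }\X\in\Cc .
\end{equation}

\begin{theorem}\label{main}
Suppose that $H$ has pure point spectrum in $I$. Read each line below as the assertion that, for some $\sigma>0$ and for all $\X\in\Cc$ and $\eps>0$, the bound holds with a finite constant $C$ independent of $x,u\in\Z^d$.
\begin{enumerate}
\item[(i)] $\displaystyle\sup_{T>0}\frac1T\int_0^TM_u(\sigma,\X,t)\dd t\le C\e^{\eps|u|^\zeta}$.
\item[(ii)] $\displaystyle\sup_{T>0}\frac1T\int_0^\infty\e^{-t/T}M_u(\sigma,\X,t)\dd t\le C\e^{\eps|u|^\zeta}$.
\item[(iii)] $\displaystyle\sup_tM_u(\sigma,\X,t)\le C\e^{\eps|u|^\zeta}$.
\item[(iv)] $\displaystyle\sup_t\hs{\chi_x\e^{-itH}\X(H)\chi_u}\le C\e^{\eps|u|^\zeta}\e^{-\sigma|x-u|^\zeta}$ \quad{\rm(SUDL)}.
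\item[(v)] $\displaystyle\sup_E\X(E)\hs{\chi_xP_E\chi_u}\le C\e^{\eps|u|^\zeta}\e^{-\sigma|x-u|^\zeta}$ \quad{\rm(SULP)}.
\end{enumerate}
Each of (i)--(iv) is equivalent to the conjunction of (v) and \eqref{trace}. In particular, under \eqref{trace} all five properties are equivalent.
\end{theorem}

\begin{remark}
(i) Condition \eqref{trace} follows from the bound $\tr(\chi_x\mathbf 1_I(H)\chi_x)\le1$ used in \cite[Appendix~A]{GT}. It is automatic on $\ell^2(\Z^d)$. It also holds for Schr\"odinger operators on $\R^d$ with potential bounded below, because $\hs{\X(H)\chi_u}\le C\hs{\e^{-H}\chi_u}$ and the heat kernel is dominated by a Gaussian. For an arbitrary operator on $\mathrm{L}^2(\R^d)$, (v) alone does not imply (iv); see Section~\ref{counterex}.

(ii) The only geometric facts used are that $|x-u|^\zeta$ is a metric and that
\begin{equation}\label{volume}
\sup_u\sum_x\e^{-s|x-u|^\zeta}<\infty\qquad\text{for all }s>0.
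\end{equation}
Thus the proof applies unchanged on a connected graph whose spheres of radius $L$ have at most $\e^{L^\beta}$ points, with $\beta<\zeta$. Here $|x-u|$ is the graph distance and $|u|$ the distance to a fixed vertex. This is \cite[Theorem~2.9]{GT}.
\end{remark}

We pass to eigenfunctions. A \emph{kernel} is a nonnegative function on $\Z^d\times\Z^d$. For $\sigma>0$, let $\D_\sigma$ be the class of kernels $K$ such that
\begin{equation}\label{class}
K(x,u)\le C_\eps\,\e^{\eps|u|^\zeta}\e^{-(\sigma-\eps)|x-u|^\zeta}\qquad\text{for every }\eps>0 .
\end{equation}
A kernel is \emph{decaying} if it lies in some $\D_\sigma$. A bound of the form (iv) or (v) puts a kernel in $\D_\sigma$. Conversely, a kernel in $\D_\sigma$ obeys such a bound with any rate smaller than $\sigma$.

Fix $\kappa>d/2$. For an orthogonal projection $P$ let $\alpha(P)=\hs{\jap{X}^{-\kappa}P}^2$. With a constant $c$ independent of $P$,
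\begin{equation}\label{apriori}
\hs{\chi_xP}\le c\,\alpha(P)^{1/2}\jap{x}^\kappa .
\end{equation}
Let $\E$ be a nonempty set of eigenvalues and $P_\E=\sum_{E\in\E}P_E$. As in \cite{GT}, the next two theorems assume
\begin{equation}\label{alpha}
\alpha(P_\E)<\infty .
\end{equation}

\begin{theorem}\label{sule}
Assume \eqref{alpha}. Let $P_\E=\sum_nP_n$ with nonzero, mutually orthogonal projections $P_n$, and set $p_n(x)=\hs{\chi_xP_n}$ and $\alpha_n=\alpha(P_n)$. The following are equivalent, where each bound is to hold for some decaying kernel $D$ independent of $n$.
\begin{enumerate}
\item[(a)] $p_n(x)p_n(u)\le\alpha_nD(x,u)$.
\item[(a$'$)] $p_n(x)p_n(u)\le D(x,u)$.
\item[(b)] $p_n(x)\le\sqrt{\alpha_n}\,D(x,x_n)$ for some centers $x_n\in\Z^d$.
\item[(b$'$)] $p_n(x)\le D(x,x_n)$ for some centers $x_n\in\Z^d$.
\end{enumerate}
Any centers as in (b$'$) satisfy
\begin{equation}\label{count}
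\tr P_n\le C\alpha_n\jap{x_n}^{2\kappa},\qquad\#\{n:|x_n|\le L\}\le CL^{2\kappa}\quad(L\ge1).
\end{equation}
\end{theorem}

We say that (SULE), or equivalently (SUDEC), holds on $\E$ if these properties hold for the rank one projections onto the vectors of some orthonormal eigenbasis of $\Ran P_\E$. We say that (SULE+), or (SUDEC+), holds if they hold for the family $(P_E)_{E\in\E}$. These are the notions of \cite[Theorem~2.3]{GT} and \cite[Theorem~2.5\,(iv),\,(vii)]{GT}. Finally, (DL) on $\E$ means any of (i)--(v) for the single function $\X=\mathbf 1_\E$. The proof of Theorem~\ref{main} covers this case, the trace condition being supplied by \eqref{apriori} and \eqref{alpha}.

\begin{theorem}\label{relations}
Assume \eqref{alpha}. The following hold on $\E$.
\begin{enumerate}
\item[(i)] {\rm(SULE+)} $\Rightarrow$ {\rm(SULE)} $\Rightarrow$ {\rm(DL)}.
\item[(ii)] Under {\rm(DL)} there are $\sigma>0$ and kernels $D_1,D_2,\ldots\in\D_\sigma$ such that every eigenspace of dimension at most $N$ has an orthonormal basis with $\norm{\chi_x\phi}\le D_N(x,x_\phi)$ for some centers $x_\phi$. Hence {\rm(DL)} $\Leftrightarrow$ {\rm(SULE)} if the multiplicities are bounded.
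\item[(iii)] {\rm(SULE+)} holds if and only if {\rm(SULE)} holds with centers such that, for every $\delta>0$ and all basis vectors $\phi,\psi$ with a common eigenvalue,
\begin{equation}\label{center}
|x_\phi-x_\psi|\le\delta|x_\psi|+C_\delta .
\end{equation}
\item[(iv)] Neither implication in (i) can be reversed, even for Schr\"odinger operators. Moreover, there is a bounded self-adjoint operator on $\mathrm{L}^2(\R^3)$ for which every $E\in\E$ has finite multiplicity, {\rm(DL)} holds, and {\rm(SULE)} fails for every $\zeta$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the equivalence \cite[Theorem~2.7\,(ii)]{GT} holds for finite multiplicities if the constant in (SULE) may depend on the multiplicity. By (iv), it is false with a uniform constant. The last example in (iv) is not a Schr\"odinger operator, and we do not know whether there is one of that form.
\end{remark}

\section{Proofs}\label{proofs}

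\subsection{Dynamical localization}\label{sec:dl}

For two kernels we write
\[
(K*L)(x,u)=\sum_yK(x,y)L(y,u),\qquad\check K(x,u)=K(u,x).
\]

\begin{lemma}\label{key}
Let $(a_n)$ be a countable family of kernels with $a_n\le a_n*a_n$. Suppose that $\sup_na_n\le D$ and $\sum_na_n(x,u)\le\tau(x)\tau(u)$. Then
\[
\sum_na_n\le K*K,\qquad\text{where }K(x,u)=\sqrt{\tau(x)D(x,u)\tau(u)} .
\]
\end{lemma}

\begin{proof}
We have $\sum_na_n^2\le D\sum_na_n\le K^2$. By the Cauchy--Schwarz inequality in $n$,
\[
\sum_na_n(x,u)\le\sum_y\sum_na_n(x,y)a_n(y,u)\le\sum_yK(x,y)K(y,u).\qedhere
\]
\end{proof}

\begin{lemma}\label{stable}
Let $K,L\in\D_\sigma$ and let $\tau$ be tempered. Then $K+L$, $\check K$, $\tau(x)K(x,u)$, $K(x,u)\tau(u)$ and $K*L$ belong to $\D_\sigma$, and $K^\theta\in\D_{\theta\sigma}$ for $\theta>0$.
\end{lemma}

\begin{proof}
Except for $K*L$, this is immediate from \eqref{class} and $|x|^\zeta\le|u|^\zeta+|x-u|^\zeta$. For $3\eps<\sigma$ the triangle inequality gives
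\[
K(x,y)L(y,u)\le C_\eps\,\e^{2\eps|u|^\zeta}\e^{-(\sigma-3\eps)|x-u|^\zeta}\e^{-\eps|y-u|^\zeta},
\]
and we sum over $y$ using \eqref{volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $k_t(x,u)=\hs{\chi_x\e^{-itH}\X(H)\chi_u}$ and $a_E(x,u)=\hs{\chi_xP_E\chi_u}$. On the cube at $x$, the function $|\cdot-u|^\zeta$ is within $1$ of $|x-u|^\zeta$. Hence
\begin{equation}\label{compare}
\e^{-\sigma}M_u(\sigma,\X,t)\le\sum_x\e^{\sigma|x-u|^\zeta}k_t(x,u)^2\le\e^{\sigma}M_u(\sigma,\X,t).
\end{equation}
Recall also that $\hs{\cdot}$ is lower semicontinuous under strong limits, by Fatou's lemma.

\smallskip
\emph{(iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i).} The first implication follows from \eqref{compare} and \eqref{volume}. The second is trivial, and the third holds because $\e^{-t/T}\ge\e^{-1}$ on $[0,T]$.

\smallskip
\emph{(i) $\Rightarrow$ (v) and \eqref{trace}.} By unitarity, $\hs{\X(H)\chi_u}^2\le M_u(\sigma,\X,t)$ for all $t$, which gives \eqref{trace}. By the spectral theorem, $\frac1T\int_0^T\e^{it(E-H)}\dd t\to P_E$ strongly. Therefore
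\begin{equation}\label{ergodic}
\sup_E\X(E)^2a_E(x,u)^2\le\liminf_{T\to\infty}\frac1T\int_0^Tk_t(x,u)^2\dd t .
\end{equation}
By \eqref{compare} and (i), the right side is at most $C\e^{\eps|u|^\zeta}\e^{-\sigma|x-u|^\zeta}$. This gives (v) with rate $\sigma/2$.

\smallskip
\emph{(v) and \eqref{trace} $\Rightarrow$ (iv).} Given $\X$, choose $\Y\in\Cc$ equal to $1$ on $\supp\X$. (For $\X=\mathbf 1_\E$, take $\Y=\X$.) Let $E$ run over the eigenvalues with $\X(E)\ne0$. We check the three hypotheses of Lemma~\ref{key}. First, $a_E\le a_E*a_E$, because
\[
\chi_xP_E\chi_u=\sum_y(\chi_xP_E\chi_y)(\chi_yP_E\chi_u).
\]
Second, $D=\sup_Ea_E$ lies in $\D_\sigma$, by (v) for $\Y$. Third, $\sum_EP_E\le\Y(H)^2$ gives
\[
\sum_Ea_E(x,u)\le\sum_E\hs{P_E\chi_x}\hs{P_E\chi_u}\le\tau(x)\tau(u),
\]
where $\tau(x)=\hs{\Y(H)\chi_x}$ is tempered by \eqref{trace}. By Lemmas~\ref{key} and~\ref{stable}, $\sum_Ea_E\in\D_{\sigma/2}$. Since the spectrum in $I$ is pure point, $\sup_tk_t\le\norm{\X}_\infty\sum_Ea_E$. So (iv) holds with any rate below $\sigma/2$.
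\end{proof}

\begin{remark}
The theorem does not ask for specific rates, but the halving in the last step can be avoided. Iterating $a_E\le a_E*a_E$ and using H\"older's inequality with $m$ factors gives $\sum_Ea_E\le K_m*\dots*K_m$ ($m$ times), where
\[
K_m(x,u)=D(x,u)^{1-1/m}(\tau(x)\tau(u))^{1/m}.
\]
As $m$ is arbitrary, $\sum_Ea_E\in\D_\sigma$. Thus (v) gives (iv) with every rate below $\sigma$, and (i) gives it with every rate below $\sigma/2$. These are the rates of \cite[Theorem~3.2]{GT}.
\end{remark}

\subsection{SULE, SUDEC}\label{sec:sule}

From now on we use Lemma~\ref{stable} without comment. Taking $\eps$ small in \eqref{class} shows that, for $D\in\D_\sigma$ and $\delta>0$,
\begin{equation}\label{tail}
D(x,u)\le C_\delta\,\e^{-\frac\sigma2|x-u|^\zeta}\qquad\text{whenever }|x-u|\ge\delta|u| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sule}]
\emph{(a) $\Rightarrow$ (b).} Taking $u$ with $p_n(u)>0$ shows that $p_n$ vanishes at infinity. So it has a maximum at some $x_n$, and $p_n(x)^2\le p_n(x)p_n(x_n)\le\alpha_nD(x,x_n)$.

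\emph{(b) $\Rightarrow$ (b$'$).} We have $\alpha_n\le\alpha(P_\E)$.

\emph{(b$'$) $\Rightarrow$ (a$'$).} We have $p_n(x)p_n(u)\le D(x,x_n)D(u,x_n)\le(D*\check D)(x,u)$.

\emph{(a$'$) $\Rightarrow$ (a).} The kernel $a(x,u)=p_n(x)p_n(u)$ satisfies $a\le a*a$, since $\sum_yp_n(y)^2=\tr P_n\ge1$. By \eqref{apriori}, Lemma~\ref{key} applies to this single kernel with $\tau(x)=c\sqrt{\alpha_n}\jap{x}^\kappa$. It gives $a\le c^2\alpha_n\,L*L$, where $L(x,u)=(\jap{x}^\kappa D(x,u)\jap{u}^\kappa)^{1/2}$ is decaying and independent of $n$.

Finally, assume (b$'$). By \eqref{tail} there is $R$ such that the sum of $p_n(x)^2$ over $|x-x_n|>|x_n|+R$ is at most $\frac12$ for all $n$. Hence
\[
\tr P_n\le\frac12+\sum_{|x|\le2|x_n|+R}p_n(x)^2\le\frac12+C\alpha_n\jap{x_n}^{2\kappa}.
\]
As $\tr P_n\ge1$, the first bound in \eqref{count} follows. Summing it over $|x_n|\le L$ gives the second, because $\sum_n\alpha_n=\alpha(P_\E)$.
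\end{proof}

\begin{proof}[Proof of Theorem~\ref{relations}\,(i)--(iii)]
(i) A unit vector $\phi\in\Ran P_E$ satisfies $\norm{\chi_x\phi}\le\hs{\chi_xP_E}$. So (SULE+) implies (SULE) for every orthonormal eigenbasis, with one center for each eigenvalue. Under (SULE), apply Lemma~\ref{key} to $a_n(x,u)=\norm{\chi_x\phi_n}\norm{\chi_u\phi_n}$, with $D$ from (a$'$) and $\tau(x)=\hs{\chi_xP_\E}$. It shows that $\sum_na_n$ is decaying, and this sum dominates $\hs{\chi_x\e^{-itH}P_\E\chi_u}$.

(ii) As in \cite{EGS,GT}, we remove one vector at a time. Let $P\neq0$ be an orthogonal projection of finite rank with $\hs{\chi_xP\chi_u}\le D(x,u)$, where $D\in\D_\sigma$. Choose $v$ maximizing the operator norm $m=\norm{\chi_vP}$, and a unit vector $\phi\in\Ran P$ with $P\chi_v\phi=m^2\phi$. Then $\norm{\chi_v\phi}=m$, and
\[
\norm{\chi_x\phi}\le m,\qquad\norm{\chi_x\phi}=m^{-2}\norm{\chi_xP\chi_v\phi}\le m^{-1}D(x,v).
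\]
Multiply these two bounds with exponents $\frac32$ and $\frac12$, and sum over $x$. This gives $1\le m\sum_yD(y,v)^{1/2}$, and therefore
\[
\norm{\chi_x\phi}\le D'(x,v):=D(x,v)\sum_yD(y,v)^{1/2}.
\]
The last sum is a tempered function of $v$, so $D'\in\D_\sigma$. The projection $P-|\phi\rangle\langle\phi|$ has smaller rank and satisfies the same hypothesis as $P$, with $D+D'*\check{D'}\in\D_\sigma$ in place of $D$. We start from $P=P_E$ and $D=\sup_{E\in\E}a_E$ and iterate. The kernels obtained do not depend on $E$, and we let $D_N$ be the sum of the first $N$ kernels $D'$.

(iii) Necessity was shown in the proof of (i). Conversely, let $x_E$ be the center of one basis vector with eigenvalue $E$. Let $\phi$ be any basis vector with this eigenvalue, and $r=|x_\phi-x_E|$. For $\eps<\sigma$, (b$'$) and the triangle inequality give
\[
\norm{\chi_x\phi}\le C_\eps\,\e^{\sigma r^\zeta}\e^{\eps|x_E|^\zeta}\e^{-(\sigma-\eps)|x-x_E|^\zeta}.
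\]
By \eqref{center}, $\e^{\sigma r^\zeta}$ is bounded by a fixed tempered function of $x_E$. By \eqref{center} and \eqref{count}, there are at most $C\jap{x_E}^{2\kappa}$ such vectors $\phi$. Summing the squares gives (b$'$) for the family $(P_E)$.
\end{proof}

\section{Counterexamples}\label{counterex}

We first show that \eqref{trace} cannot be omitted from Theorem~\ref{main}. Take an orthonormal basis of $\mathrm{L}^2(\R^d)$ in which each vector is supported in one of the unit cubes. Let $H$ be diagonal in this basis with distinct eigenvalues, those attached to each cube forming a dense subset of $I=(0,1)$. Then $\hs{\chi_xP_E\chi_u}\le\delta_{xu}$, so (v) holds. But $\hs{\chi_u\X(H)\chi_u}=\infty$ for $\X\ne0$, so (iv) fails.

The other three examples prove Theorem~\ref{relations}\,(iv). The first two are versions of the models in \cite[Section~4]{GT}.

\medskip
\noindent\emph{Finite clusters.} Consider the Laplacian of the subgraph of $\Z$ with edges $\{2k,2k+1\}$, $k\in\Z$. Add a potential equal to $v_{|k|}$ at both ends of the $k$th edge, with distinct $v_j\in(0,1)$, and let $\E$ consist of all eigenvalues. The eigenbasis $(\delta_{2k}\pm\delta_{2k+1})/\sqrt2$ satisfies (SULE). For $E=v_k$ we have $\hs{\chi_{2k}P_E}\hs{\chi_{-2k}P_E}=\frac12$. By \eqref{tail}, (SUDEC+) fails.

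\medskip
To exclude (SULE) for \emph{every} eigenbasis we use the next lemma, proved in Appendix~A; see \cite{BSS} for a related use of such bases in index theory. Let $|x|_e$ be the Euclidean norm and $\hat x=x/|x|_e$, with $\hat0$ any unit vector.

\begin{lemma}\label{compact}
Assume \eqref{alpha}, and let $(\phi_n)$ be an orthonormal basis of $\Ran P_\E$ satisfying {\rm(SULE)} with centers $x_n$. Let $F(x)=f(\hat x)$ with $f$ continuous on the unit sphere, and $F^\circ=\sum_nF(x_n)|\phi_n\rangle\langle\phi_n|$. Then $F(X)P_\E-F^\circ$ is compact.
\end{lemma}

\noindent\emph{The Landau Hamiltonian.} Let $\E$ consist of the lowest Landau level for a field $B>0$ on $\R^2=\mathbb C$. The integral kernel of $P_\E$ has modulus $\frac B{2\pi}\e^{-B|x-y|_e^2/4}$, so \eqref{alpha} and (DL) hold. Take $F(z)=\hat z$. In the orthonormal basis $\varphi_n\propto z^n\e^{-B|z|_e^2/4}$, $n\geq0$, of $\Ran P_\E$,
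\[
P_\E F(X)\varphi_n=w_n\varphi_{n+1},\qquad w_n=\frac{\Gamma(n+\frac32)}{\sqrt{n!\,(n+1)!}}\longrightarrow1 .
\]
Thus $P_\E F(X)P_\E$ is Fredholm of index $-1$ on $\Ran P_\E$. Under (SULE) it would be a compact perturbation of the unitary $F^\circ$ and have index $0$. So (SULE) fails.

\medskip
\noindent\emph{Finite but unbounded multiplicities.} We place lowest Landau levels of the sphere on concentric shells. The obstruction is Choi's \cite{C}: normalized spin matrices are not close to commuting matrices. Hastings and Loring \cite{HL} used it to rule out localized Wannier functions on a sphere.

Let $S_1,S_2,S_3$ be the spin $N/2$ matrices on $\mathbb C^{N+1}$. For $\omega$ in the unit sphere of $\R^3$, let $|\omega\rangle$ be a unit eigenvector of $\sum_j\omega_jS_j$ with eigenvalue $N/2$, chosen measurably. With $\mathrm d\omega$ the normalized area, these coherent states satisfy \cite[Section~2]{L}
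\begin{gather}
(N+1)\int|\omega\rangle\langle\omega|\dd\omega=1,\qquad(N+1)\int\omega_j|\omega\rangle\langle\omega|\dd\omega=\frac{2S_j}{N+2},\label{coh1}\\
|\langle\omega|\omega'\rangle|^2=\big(1-\tfrac14|\omega-\omega'|_e^2\big)^N.\label{coh2}
\end{gather}
For each integer $k\ge2$ let $N=k^2$ and $\Omega_k=\{x\in\R^3:k\le|x|_e<k+1\}$. By \eqref{coh1},
\[
(J_kv)(x)=\Big(\frac{N+1}{|\Omega_k|}\Big)^{1/2}\mathbf 1_{\Omega_k}(x)\,\langle\hat x|v\rangle
\]
defines an isometry $\mathbb C^{N+1}\to\mathrm{L}^2(\R^3)$. The projections $Q_k=J_kJ_k^*$ are mutually orthogonal, of rank $k^2+1$. Let $H=\sum_kE_kQ_k$, where the $E_k$ are distinct and form a dense subset $\E$ of $I=(1,2)$.

We have $|\Omega_k|\ge N+1$, and $|x-y|\le k|\hat x-\hat y|_e+2$ on $\Omega_k$. So \eqref{coh2} gives, uniformly in $k$,
\[
|Q_k(x,y)|\le\e^{-k^2|\hat x-\hat y|_e^2/8}\le C\e^{-|x-y|}\qquad(x,y\in\Omega_k).
\]
The shells are disjoint, so \eqref{alpha} and (DL) hold.

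Suppose that (SULE) holds, and apply Lemma~\ref{compact} to $F_j(x)=\hat x_j$, $j=1,2,3$. The operators $F_j^\circ$ commute with each other and with $Q_k$. Hence $A_j=J_k^*F_j^\circ J_k$ are three commuting Hermitian matrices. By \eqref{coh1}, $J_k^*F_j(X)J_k=2S_j/(N+2)$. Since $Q_k\to0$ strongly, compactness gives
\begin{equation}\label{close}
\Big\lVert\frac{2S_j}{N+2}-A_j\Big\rVert\le\norm{(F_j(X)P_\E-F_j^\circ)Q_k}\longrightarrow0\qquad(k\to\infty).
\end{equation}
Let $\gamma_j$ be the Pauli matrices. By addition of angular momenta, $\sum_j\gamma_j\otimes\frac{2S_j}{N+2}$ has the eigenvalue $\frac N{N+2}\ge\frac23$ with multiplicity $N+2$. On the other hand, $\sum_j\gamma_j\otimes A_j$ is a direct sum of $N+1$ traceless Hermitian $2\times2$ blocks, so it has at most $N+1$ positive eigenvalues. By the min-max principle, these two matrices are at distance at least $\frac23$. This contradicts \eqref{close}.

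\section{Appendix A}

The following slicing argument is the one used for Kasparov's lemma in analytic $K$-homology \cite[Section~5.4]{HR}.

\begin{proof}[Proof of Lemma~\ref{compact}]
We may assume that $f$ is real. Fix $\eta>0$. For $j\in\Z$, let $G_j$ be the indicator of $\{j\eta\le F<(j+1)\eta\}$, and let $\Pi_j$ be the projection onto the closed span of the $\phi_n$ with $G_j(x_n)=1$. Only finitely many of these are nonzero, $\sum_jG_j=1$ and $\sum_j\Pi_j=P_\E$. Thus $F(X)P_\E-F^\circ$ is within $2\eta$ in norm of
\[
\eta\sum_{i,j}(i-j)G_i\Pi_j .
\]
The terms with $|i-j|=1$ contribute at most $2\eta$ in norm, since $\norm{\sum_jG_{j\pm1}\Pi_j}\le1$ by orthogonality.

Now let $|i-j|\ge2$. By uniform continuity of $f$, there is $\delta>0$ such that $|F(y)-F(x)|\ge\eta$ forces $|y-x|\ge2\delta|x|$. If $G_j(x_n)=1$ and $\delta|x_n|\ge1$, every cube meeting $\{G_i=1\}$ therefore has its center at distance at least $\delta|x_n|$ from $x_n$. By \eqref{tail}, $\norm{G_i\phi_n}^2\le C\e^{-c'|x_n|^\zeta}$ for such $n$, with $c'>0$. By \eqref{count} this is summable, and only finitely many $n$ have $\delta|x_n|<1$. So $G_i\Pi_j$ is Hilbert--Schmidt.

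Hence $F(X)P_\E-F^\circ$ is within $4\eta$ of a compact operator, for every $\eta>0$.
\end{proof}

\section{Appendix B}

Taking expectations in Section~\ref{sec:dl} gives the random version of Theorem~\ref{main} stated in \cite[Appendix~B]{GT}. Let $H_\omega$ be $\Z^d$-ergodic, with pure point spectrum in $I$ almost surely. Assume that $\hs{\X(H_\omega)\chi_u}\le b_\X$ almost surely, with a nonrandom constant $b_\X$, for each $\X\in\Cc$. On the lattice this is automatic. We keep the notation $M_u$, $k_t$, $a_E$. The law of $M_u$ does not depend on $u$.

\begin{theorem}
The following are equivalent, each being required for some $\sigma>0$ and all $\X\in\Cc$.
\begin{enumerate}
\item[(i)] $\sup_T\frac1T\int_0^T\Es M_u(\sigma,\X,t)\dd t<\infty$.
\item[(ii)] $\sup_T\frac1T\int_0^\infty\e^{-t/T}\,\Es M_u(\sigma,\X,t)\dd t<\infty$.
\item[(iii)] $\Es\sup_tM_u(\sigma,\X,t)<\infty$.
\item[(iv)] $\Es\sup_tk_t(x,u)\le C_\X\,\e^{-\sigma|x-u|^\zeta}$ for all $x,u$.
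\item[(v)] $\Es\sup_E\X(E)a_E(x,u)\le C_\X\,\e^{-\sigma|x-u|^\zeta}$ for all $x,u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $k_t^2\le b_\X k_t$, (iv) and \eqref{compare} give (iii) with $\sigma/2$. The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are as before. For (i) $\Rightarrow$ (v), take expectations in \eqref{ergodic} and use Fatou's lemma, \eqref{compare} and Jensen's inequality. Assume (v), and define $\Y$ and $D$ as in the proof of Theorem~\ref{main}. Lemma~\ref{key} with $\tau=b_\Y$, followed by the Cauchy--Schwarz inequality in $\omega$, gives
\[
\Es\sup_tk_t(x,u)\le\norm{\X}_\infty b_\Y^2\sum_y\sqrt{\Es D(x,y)\,\Es D(y,u)}\le C\e^{-\frac\sigma4|x-u|^\zeta}.\qedhere
\]
\end{proof}

\end{document}
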